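# Two Loops Suffice: First-Passage Large Deviations for Erasure Channels with Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article revisits the time needed to empty a transmit buffer over a finite-state erasure channel. Kumar, Chamberland and Pfister computed the generating function of this time and showed that it obeys a large deviation principle as the backlog grows. A short, self-contained proof of both results is given. The lower bound comes from one explicit event, on which the channel alternates between two fixed types of loop, and the loops exist because an interval is connected. The proof needs no large deviation theorem, change of measure, law of large numbers, Perron–Frobenius theory or convex duality. It also shows that one hypothesis of the original theorem can be dropped.

## I. Introduction

A delay-sensitive link is judged by how long it takes to clear its backlog. When the channel has memory, decoding failures arrive in bursts and the service times of successive data segments are dependent. Kumar, Chamberland and Pfister [1] expressed the distribution of the total time through a matrix generating function [1, Th. 2]. Building on this formula, their main theorem gives the exponential rate at which atypical delays become unlikely [1, Th. 3].

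In this article, we prove these two statements from first principles. They appear below as Theorems 1 and 2. Beyond elementary probability and analysis, we use only two facts about the spectral radius $\varrho(\mathbf A)$ of a square matrix [2, Sec. 5.6]. First, $\|\mathbf A^m\|^{1/m}\to\varrho(\mathbf A)$ for any norm (Gelfand's formula). Second, $\sum_{m\ge0}\mathbf A^m$ converges if and only if $\varrho(\mathbf A)<1$, and its sum is then $(\mathbf I-\mathbf A)^{-1}$.

Several routes to results of this type are known. The spectral approach to sums driven by a Markov chain was developed by Miller [3] and by Ney and Nummelin [4]. The proof in [1] belongs to this family. It uses the normal form of a reducible matrix, the Perron–Frobenius theorem, differentiability of a simple eigenvalue, and the Gärtner–Ellis theorem [5], which itself requires a steepness condition and a change of measure. For finite alphabets, the method of types is an elementary alternative [6]; it produces an entropy formula that must then be converted to spectral form. A third route is Lanford's subadditive method [7], which has been applied to renewal models [8] and to discrete Markov chains [9]. Its shortest version known to us, and the work closest to ours, is the proof of Cramér's theorem by Cerf and Petit [10]. For independent real summands, they define an entropy function, show that it is a limit and is concave, and compute its Legendre transform. They then invert the transform, treating interior, boundary and exterior points separately.

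The present argument differs in that it builds no entropy function and inverts no transform. It finds two loops and concatenates them, in the same way at interior and boundary points. Some ingredients are borrowed. Concatenating blocks is the basic step of [7] and [10], and Lemma 2 is a discrete counterpart of the dual equality in [10]. Using connectedness in place of a separation theorem is familiar from elementary proofs of minimax theorems [11]. The rule that orders our loops is the one in Riemann's rearrangement theorem. What we have not seen elsewhere is Lemma 3, where the target value moves with the exponential parameter, and the short proof that results.

Section II describes the model and Section III derives the generating function. Section IV proves the large deviation principle. Section V concludes.

## II. System Model

### A. Channel and Coding Scheme

In [1], the channel is an irreducible, aperiodic Markov chain on $\mathcal C=\{1,\dots,k\}$ with transition matrix $\mathbf B$. Its state determines the probability that a symbol is erased. Each transmission attempt sends a data segment using an independently drawn random code of length $N$. A segment is sent again until it is decoded.

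Let $X_s$ be the channel state at the start of attempt $s\ge0$, and let $D_s\in\{0,1\}$ indicate whether this attempt succeeds. Given the past and $X_s=i$, the pair $(X_{s+1},D_s)$ equals $(j,0)$ with probability $[\mathbf K]_{ij}$ and $(j,1)$ with probability $[\mathbf M]_{ij}$. The nonnegative matrices $\mathbf K$ and $\mathbf M$ sum to the stochastic matrix $\mathbf B^N$. We need only the following property.

**Assumption 1.** The matrix $\mathbf K+\mathbf M$ is irreducible, and $\mathbf M\ne\mathbf 0$.

This holds in [1], because powers of an irreducible aperiodic matrix are irreducible and the codes considered there succeed with positive probability from some state. The further hypothesis of [1, Th. 3], that $(\mathbf I-\mathbf K)^{-1}\mathbf M$ is irreducible, will not be needed.

### B. Paths

A *path* is a finite sequence of consecutive transitions of positive probability, each marked as a failure or a success. Its *weight* is the product of the corresponding entries of $\mathbf K$ and $\mathbf M$. This is the probability that the process follows the path from its first state.

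Fix a *home state* $h$ such that column $h$ of $\mathbf M$ is nonzero. By Assumption 1, there is a path from $h$ to every state. Likewise, from every state there is a path that ends with a success into $h$.

## III. Queueing Model

Let $H^{(m)}$ be the number of attempts up to and including the $m$th success. This is the time needed to empty a buffer of $m$ segments, written $H_0^{(m)}$ in [1]. We denote the distribution of $X_0$ by $\pi_0$ and the all-ones column vector by $\mathbf 1$. A subscript $i$ on $\Pr$ or $\mathrm E$ means that $X_0=i$.

### A. Service Time of One Segment

Put $T=H^{(1)}$ and, for $z>0$, define
$$
\mathbf G(z)=\sum_{t\ge1}z^t\,\mathbf K^{t-1}\mathbf M .
$$
Entries lie in $[0,\infty]$, with the convention $0\cdot\infty=0$.

**Lemma 1.** We have $\varrho(\mathbf K)<1$. All entries of $\mathbf G(z)$ are finite if and only if $z\varrho(\mathbf K)<1$, and then $\mathbf G(z)=(\mathbf I-z\mathbf K)^{-1}\mathbf Mz$.

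*Proof.* Note that $\Pr_i(T>t)=[\mathbf K^t\mathbf 1]_i$. A success can be reached from every state, so all row sums of $\mathbf K^t$ are below one for some $t$. Hence $\varrho(\mathbf K)<1$, and $T$ is almost surely finite. If $z\varrho(\mathbf K)<1$, the formula follows by summing the geometric series. Otherwise $z>1$ and $\sum_t z^t\mathbf K^t$ diverges, so
$$
[\mathbf G(z)\mathbf 1]_i=\mathrm E_i\big[z^T\big]=1+(z-1)\sum_{t\ge0}z^t[\mathbf K^t\mathbf 1]_i
$$
is infinite for some $i$. ∎

In particular, $\mathbf G(1)$ is stochastic.

### B. Hitting Time to an Empty Buffer

For $m\ge1$, let
$$
p_{ij}(m,n)=\Pr\nolimits_i\big(H^{(m)}=n,\ X_n=j\big).
$$
This is the total weight of the paths from $i$ to $j$ that have length $n$, contain $m$ successes, and end with a success. The next computation is the standard one for Markov renewal processes [12].

**Theorem 1.** For all $z>0$ and $m\ge1$,
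$$
\sum_{n}p_{ij}(m,n)z^n=[\mathbf G(z)^m]_{ij},\tag{1}
$$
and consequently $\mathrm E\big[z^{H^{(m)}}\big]=\pi_0\mathbf G(z)^m\mathbf 1$.

*Proof.* Starting from $i$, the probability that the segments take $t_1,\dots,t_m$ attempts and leave the channel in state $j$ is
$$
\big[\mathbf K^{t_1-1}\mathbf M\cdots\mathbf K^{t_m-1}\mathbf M\big]_{ij}.
$$
Multiply by $z^{t_1+\dots+t_m}$ and sum over $t_1,\dots,t_m\ge1$ to get (1). Taking $z=1$ shows that $H^{(m)}$ is almost surely finite. Summing (1) over $j$ and averaging over $i$ gives the second claim. ∎

By absolute convergence, both identities extend to complex $z$ with $|z|\varrho(\mathbf K)<1$. The proof also covers the hybrid ARQ schemes of [1], which start afresh with each segment: replace $\mathbf K^{t-1}\mathbf M$ throughout by the matrix with entries $\Pr_i(T=t,X_t=j)$.

## IV. Large Deviation Analysis

### A. Normalized First-Passage Time

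We now study $Y_m=H^{(m)}/m$. Define
$$
\Lambda(\lambda)=\begin{cases}\log\varrho\big(\mathbf G(e^\lambda)\big),& e^\lambda\varrho(\mathbf K)<1,\\ \infty,&\text{otherwise},\end{cases}
\qquad
\Lambda^*(x)=\sup_{\lambda\in\mathbb R}\{\lambda x-\Lambda(\lambda)\}.
$$
When finite, $\mathbf G(e^\lambda)$ has the same zero entries as the stochastic matrix $\mathbf G(1)$, so it is not nilpotent. Thus $\Lambda>-\infty$. By Lemma 1, $\Lambda$ is finite near the origin. Since $\Lambda(0)=0$, we have $\Lambda^*\ge0$.

A *loop* is a pair $(r,n)$ for which $p(r,n):=p_{hh}(r,n)$ is positive. It stands for the event that, starting at $h$, the system delivers $r$ segments in exactly $n$ attempts and is then back at $h$. We first find one sufficiently likely loop for each $\lambda$.

**Lemma 2.** Let $a>\Lambda^*(x)$. For every $\lambda\in\mathbb R$, some loop satisfies
$$
p(r,n)\,e^{\lambda(n-rx)}>e^{-ar}.
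$$

*Proof.* Suppose not, and put $c=\lambda x-a$. Then $p(r,n)e^{\lambda n}\le e^{cr}$ for all $r$ and $n$. Let $\epsilon>0$ and $\mathbf A=\mathbf G(e^{\lambda-\epsilon})$. By (1),
$$
[\mathbf A^r]_{hh}\le e^{cr}\sum_{n\ge0}e^{-\epsilon n}\qquad(r\ge1).
$$
Given states $i$ and $j$, fix a path from $h$ to $i$ and a path from $j$ that ends with a success into $h$. Suppose that together they contain $s$ successes. Attaching them to the two ends of each path counted by $[\mathbf A^m]_{ij}$ gives
$$
w\,[\mathbf A^m]_{ij}\le[\mathbf A^{m+s}]_{hh}\qquad(m\ge1),
$$
where $w>0$ does not depend on $m$. Every entry of $\mathbf A^m$ is therefore at most a constant times $e^{cm}$. Hence $\mathbf A$ is finite and $\varrho(\mathbf A)\le e^c$; that is, $\Lambda(\lambda-\epsilon)\le c$. It follows that
$$
\Lambda^*(x)\ge(\lambda-\epsilon)x-c=a-\epsilon x ,
$$
which is false for small $\epsilon$. ∎

Next, we find a single $\lambda$ that serves both a fast loop and a slow loop.

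**Lemma 3.** Let $a>\Lambda^*(x)$ and $\delta>0$. There exist $y\in[x-\delta,x+\delta]$, $\lambda\in\mathbb R$ and two loops $(r_\pm,n_\pm)$, possibly equal, whose *drifts* $d_\pm=n_\pm-r_\pm y$ satisfy
$$
d_-\le0\le d_+,\qquad p(r_\pm,n_\pm)\ge e^{-ar_\pm-\lambda d_\pm}.\tag{2}
$$

*Proof.* Note that $a>0$. For $u\in[-1,1]$, put $\lambda_u=ua/\delta$ and $y_u=x-u\delta$. Since $\lambda_u(n-ry_u)=\lambda_u(n-rx)+aru^2$, Lemma 2 provides, for every $u$, a loop with
$$
p(r,n)\,e^{\lambda_u(n-ry_u)}>e^{-ar(1-u^2)}.\tag{3}
$$
The right side is at least $e^{-ar}$. So if (3) ever holds with $n-ry_u=0$, that loop can play both roles.

Otherwise, let $U_+$ be the set of $u$ for which some loop satisfies (3) with $n-ry_u>0$. Define $U_-$ likewise with $n-ry_u<0$. These sets cover $[-1,1]$, and they are open in $[-1,1]$ because the inequalities are strict. At $u=\pm1$, the right side of (3) equals one, so $p(r,n)\le1$ forces $\lambda_u(n-ry_u)>0$. Thus $1\in U_+$ and $-1\in U_-$. As $[-1,1]$ is connected, some $u$ lies in both sets. Take $y=y_u$ and $\lambda=\lambda_u$. ∎

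When these two loops are alternated so that their drifts cancel, the terms in (2) involving $\lambda$ cancel as well. This yields the main theorem.

**Theorem 2.** Under Assumption 1, $\{Y_m\}$ obeys the large deviation principle with rate function $\Lambda^*$, which is convex and has compact level sets. Explicitly, for every initial distribution and every set $\Gamma\subseteq\mathbb R$, with interior $\Gamma^\circ$ and closure $\bar\Gamma$,
$$
-\inf_{\Gamma^\circ}\Lambda^*
\le\liminf_{m\to\infty}\frac1m\log\Pr(Y_m\in\Gamma)
\le\limsup_{m\to\infty}\frac1m\log\Pr(Y_m\in\Gamma)
\le-\inf_{\bar\Gamma}\Lambda^* .
$$

*Proof.* *Lower bound.* Let $x\in\Gamma^\circ$ with $\Lambda^*(x)<\infty$, and let $a>\Lambda^*(x)$. Choose $\delta>0$ with $[x-\delta,x+\delta]\subset\Gamma^\circ$, and apply Lemma 3. Fix $i$, $r_0$ and $n_0$ such that $q=\pi_0(i)\,p_{ih}(r_0,n_0)>0$.

For $m>r_0$, build a list of loops as follows. Append $(r_+,n_+)$ if the total drift of the list so far is negative, and append $(r_-,n_-)$ otherwise. The total drift $d$ then always lies in $[d_-,d_+]$. Stop as soon as the number $R$ of segments in the list satisfies $r_0+R\ge m$. Then $R=m+O(1)$, and the list uses $Ry+d=my+O(1)$ attempts.

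Consider the event that the system starts at $i$, delivers $r_0$ segments in exactly $n_0$ attempts ending at $h$, and then performs the listed loops in order. By the Markov property and (2), its probability is at least
$$
q\,e^{-aR-\lambda d}=e^{-am+O(1)}.
$$
On this event the $m$th success occurs during the last loop, whose length is bounded, so $H^{(m)}=my+O(1)$. Since $y\in\Gamma^\circ$, the event implies $Y_m\in\Gamma$ for all large $m$. The lower limit is therefore at least $-a$. Let $a\downarrow\Lambda^*(x)$ and optimize over $x$.

*Upper bound.* For real $a$, the set $\{\Lambda^*>a\}$ is the union of the open sets
$$
V_\lambda=\{x:\lambda x-\Lambda(\lambda)>a\},\qquad\Lambda(\lambda)<\infty .
$$
For a small $\eta>0$, the half-lines $V_\eta$ and $V_{-\eta}$ cover everything outside a bounded interval. Hence $\{\Lambda^*\le a\}$ is compact. For the same reason, if $a<\inf_{\bar\Gamma}\Lambda^*$, then finitely many of the $V_\lambda$ cover $\bar\Gamma$. For each of them, Markov's inequality, Theorem 1 and Gelfand's formula give
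$$
\Pr(Y_m\in V_\lambda)\le e^{-m(a+\Lambda(\lambda))}\,\pi_0\mathbf G(e^\lambda)^m\mathbf 1\le e^{-am+o(m)} .
$$
Add these bounds and let $a\uparrow\inf_{\bar\Gamma}\Lambda^*$. Finally, $\Lambda^*$ is convex because it is a supremum of affine functions. ∎

**Example 1.** Send uncoded bits ($N=1$) over a Gilbert–Elliott channel that always erases in state 1 and never erases in state 2. Suppose that state 1 is left with probability $1/2$ and state 2 with probability one. Then, for $z<2$,
$$
\mathbf K=\begin{bmatrix}\frac12&\frac12\\0&0\end{bmatrix},\qquad
\mathbf M=\begin{bmatrix}0&0\\1&0\end{bmatrix},\qquad
\mathbf G(z)=\begin{bmatrix}\frac{z^2}{2-z}&0\\ z&0\end{bmatrix}.
$$
The matrix $\mathbf G(1)$ is reducible, so this channel falls outside the hypotheses of [1, Th. 3]. Theorem 2 applies, with
$$
\Lambda^*(x)=(x-1)\log\frac{2}{x-1}+(x-2)\log(x-2)\qquad(x\ge2),
$$
where $0\log0=0$, and $\Lambda^*(x)=\infty$ for $x<2$. At $x=2$ the supremum defining $\Lambda^*$ is finite but not attained. The proof needs no separate argument at such a point.

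### B. Relation to the Empirical Mean Service

The second large deviation principle in [1] concerns the fraction of successful attempts, and it is quoted there from [5]. Its rate function is
$$
I(x)=\sup_{\theta\in\mathbb R}\{\theta x-\log\varrho(\mathbf\Pi_\theta)\},\qquad
\mathbf\Pi_\theta=\begin{bmatrix}\mathbf K&\mathbf Me^\theta\\ \mathbf K&\mathbf Me^\theta\end{bmatrix}.
$$
Rate functions of counting processes and their inverses are linked in considerable generality [13]. In [1, Prop. 3], the link is obtained for $x\in(0,1)$ from the ergodic theorem and both large deviation principles, under finiteness hypotheses. It also follows directly from a series identity, without those hypotheses.

**Proposition 1.** For every $x>0$, we have $I(x)=x\Lambda^*(1/x)$.

*Proof.* See the Appendix. ∎

## V. Conclusions

The large deviation principle for the time to empty a buffer has an elementary explanation. A geometric series supplies a likely loop for each value of the exponential parameter. Connectedness selects a value with both a fast loop and a slow loop. Alternating the two attains the Chernoff exponent to any desired accuracy. The argument never examines the smoothness of $\Lambda$, and it requires only an irreducible channel at the codeword level and a code that sometimes succeeds.

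## Appendix: Proof of Proposition 1

The matrix $\mathbf\Pi_\theta$ is the product of $\begin{bmatrix}\mathbf I\\ \mathbf I\end{bmatrix}$ and $\begin{bmatrix}\mathbf K&\mathbf Me^\theta\end{bmatrix}$. Reversing the factors preserves the nonzero eigenvalues, so
$$
\Phi(\theta):=\log\varrho(\mathbf\Pi_\theta)=\log\varrho(\mathbf K+\mathbf Me^\theta).
$$
This is finite, because $\mathbf K+\mathbf Me^\theta$ has the same zero entries as a stochastic matrix.

Cutting each word in $\mathbf K$ and $\mathbf M$ after every occurrence of $\mathbf M$ gives the following identity, with entries in $[0,\infty]$:
$$
\sum_{n\ge0}e^{\lambda n}(\mathbf K+\mathbf Me^\theta)^n
=\Big(\sum_{m\ge0}e^{\theta m}\mathbf G(e^\lambda)^m\Big)\Big(\sum_{t\ge0}e^{\lambda t}\mathbf K^t\Big).
$$
The left side is finite exactly when $\lambda+\Phi(\theta)<0$. Each factor on the right dominates $\mathbf I$ entrywise, so the product is finite exactly when both factors are. By Lemma 1, this happens exactly when $\theta+\Lambda(\lambda)<0$.

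The two inequalities therefore describe the same set of pairs $(\lambda,\theta)$. Take the supremum of $\lambda+\theta x$ over this set. The first description gives $\sup_\theta\{\theta x-\Phi(\theta)\}=I(x)$. For $x>0$, the second gives $\sup_\lambda\{\lambda-x\Lambda(\lambda)\}=x\Lambda^*(1/x)$. ∎
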